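\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1:}}

\title{Birth-death dynamics for sampling: Sharp rates, arbitrary initial data and optimal burn-in times}
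\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which the birth-death dynamics for sampling converges, with or without a Langevin term. If the Langevin term has strength $\sigma$ and the target $\pi$ has spectral gap $\lambda$, with $\sigma\lambda>0$, then the Kullback-Leibler divergence decays like $e^{-2(1+\sigma\lambda)t}$ from every initial density. No convexity, logarithmic Sobolev inequality, warm start or bound on the density ratio is needed. The exponent is optimal for every target, and our explicit burn-in time is optimal in the worst case up to an additive constant. This proves the additivity of rates conjectured by Domingo-Enrich and Pooladian, with the spectral gap in place of the log-Sobolev constant. For the pure birth-death dynamics we improve the convergence theorem of Lu, Slep\v{c}ev and Wang to a non-asymptotic bound of order $e^{-2t}$, and we show that this order holds if and only if $\log(\rho_0/\pi)\in L^2(\pi)$. The proofs use a Lyapunov functional that contracts at exactly the optimal rate, and a gradient estimate that requires no curvature assumption.
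\end{abstract}

\noindent\textbf{\textit{Keywords:}} birth-death dynamics; spherical Hellinger metric; Wasserstein-Fisher-Rao gradient flow; spectral gap; statistical sampling.

\section{Introduction}

Many problems in statistics and physics require samples from a density $\pi=e^{-V}$ whose potential is known only up to an additive constant. The law of the overdamped Langevin diffusion is the Wasserstein gradient flow of $\KL(\cdot|\pi)$ \cite{JKO}, and it relaxes slowly when the modes of $\pi$ are separated by high barriers. Lu, Lu and Nolen \cite{LLN} proposed adding a birth-death mechanism, which moves mass between modes without crossing the barriers. The resulting equation is
\begin{equation}\label{eq:BDL}\tag{$\mathrm{BD}_\sigma$}
\partial_t\rho_t=\sigma\nabla\cdot\Big(\rho_t\nabla\log\frac{\rho_t}{\pi}\Big)-\rho_t\log\frac{\rho_t}{\pi}+\rho_t\KL(\rho_t|\pi),\qquad \sigma\ge0 .
\end{equation}
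For $\sigma=0$ it is the pure birth-death dynamics, the gradient flow of $\KL(\cdot|\pi)$ in the spherical Hellinger (Fisher-Rao) metric. For $\sigma>0$ it is the birth-death Langevin dynamics, also called the Wasserstein-Fisher-Rao flow. We address the following question:

\smallskip
\emph{What is the exact rate of convergence of \eqref{eq:BDL}, and which initial densities converge at that rate?}

\subsubsection*{The pure birth-death dynamics}
In \cite{LLN}, the exponent $2-3\delta$ is obtained for every small $\delta>0$ under the warm start condition $\KL(\rho_0|\pi)\le1$ and the pointwise bound
\begin{equation}\label{eq:lower}
\rho_0\ge e^{-M}\pi .
\end{equation}
Lu, Slep\v{c}ev and Wang \cite[Theorem 2.4]{LSW} removed the warm start and proved a global bound of order $e^{-t}$. Domingo-Enrich and Pooladian \cite{DEP} then found the large-time expansion
\[
\KL(\rho_t|\pi)=\tfrac12\Var_\pi\big(\log\tfrac{\rho_0}{\pi}\big)e^{-2t}+O(e^{-3t}).
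\]
They assume $V\in L^1(\pi)$ and $\inf\rho_0/\pi^{1+a}>0$ for some $a\ge0$, and their proof uses exponential moments of $\log(\rho_0/\pi)$. We prove a non-asymptotic bound of order $e^{-2t}$ under the sole condition
\begin{equation}\label{eq:B}
B(\rho_0):=\big\|\big(\log\tfrac{\rho_0}{\pi}\big)_-\big\|_{L^2(\pi)}<\infty ,
\end{equation}
and we show that this condition is necessary. Note that \eqref{eq:lower} implies $B(\rho_0)\le M$.

\subsubsection*{Birth-death combined with diffusion}
Let $\sigma=1$, and let $\alpha$ be the log-Sobolev constant of $\pi$, normalized so that the Langevin dynamics has exponent $2\alpha$. On the basis of simulations, it was conjectured in \cite{DEP} that the two exponents add, giving $2+2\alpha$. Under \eqref{eq:lower} and a warm start, the argument of \cite{LLN} yields $2\alpha+2-3\delta$; see \cite[Section 2]{CP26}. Recently Crucinio and Pathiraja \cite[Proposition 1]{CP26} proved an additive bound for the symmetrized $\KL$ divergence without a warm start. Their exponent is $1+\alpha_\pi$. They require that $\pi$ be $\alpha_\pi$-strongly log-concave, that $\rho_0$ be strongly log-concave, and that further curvature conditions hold. They leave the non-convex case open.

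We show that the exact exponent is $2+2\sigma\lambda$, where $\lambda\ge\alpha$ is the spectral gap, and that it is achieved from every initial density when $\sigma\lambda>0$. The conjectured decay therefore holds as an upper bound in general. It is never the true rate when $0<\alpha<\lambda$.

\subsection{Contributions}
Write $\kappa=1+\sigma\lambda$. Our main estimates take the form
\begin{equation}\label{eq:main}
\max\big\{\KL(\rho_t|\pi)+\KL(\pi|\rho_t),\ \chi^2(\rho_t|\pi)\big\}\le\cH(\rho_t|\pi)\le e^{-2\kappa(t-t_*)}\qquad\text{for }t\ge t_*,
\end{equation}
where $\cH$ is the functional defined in \eqref{eq:H}.

\begin{itemize}
\item For every target and every $\sigma\ge0$, we prove that $\cH(\rho_t|\pi)\le e^{-2\kappa t}\cH(\rho_0|\pi)$, and that \eqref{eq:main} holds with $t_*=1+\log(4+2B(\rho_0)/\kappa)$. See Theorem \ref{thm:main}.
\item If $\sigma\lambda>0$, then \eqref{eq:main} holds for every initial density, with
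\[
t_*=5+\log\Big(1+\frac{2m+4}{\sigma\lambda}\Big),\qquad m=-\log\int\min(\rho_0,\pi)\ud x .
\]
See Theorem \ref{thm:all}. If $\nabla^2V$ is bounded below, Theorem \ref{thm:curv} gives a burn-in time that does not involve $\lambda$.
\item For $\sigma=0$ we characterize the initial densities that converge with any given exponent in $(0,2]$ (Theorem \ref{thm:pure}). For $\sigma>0$ the exponent $2\kappa$ cannot be improved for any target (Theorem \ref{thm:sharp}). Examples show that the two burn-in times above are of optimal size, and that Theorem \ref{thm:all} fails without a spectral gap.
\end{itemize}
All results concern the mean-field equation with an absolutely continuous initial law. We do not treat its kernel or particle approximations.

\subsection{Related works}
For the pure dynamics, exponential convergence is proved in \cite{LMS} under two-sided bounds on $\rho_0/\pi$, and in \cite{CHHRS}, with exponent $1$, under a growth condition on $\log(\rho_0/\pi)$. Carrillo, Chen, Huang, Huang and Wei \cite{CCHHW} show that $\KL(\cdot|\pi)$ satisfies no gradient dominance inequality in the Fisher-Rao metric, and they prove dual inequalities with exponent $1$. For flows that combine transport and reaction, entropy decay is studied in \cite{KV,MZ}, and uniform bounds on log-likelihood ratios in \cite{MM}. Duan, Hertrich and Steidl \cite{DHS} prove target-independent convergence of a minimizing movement scheme, with a rate that degenerates as the step size tends to zero.

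Several of our tools have classical sources. The two sides of the comparison \eqref{eq:sandwich} are the one-step splitting schemes analyzed in \cite{CP25}, and we compare them with the flow by using a time-dependent exponent, as in Gross \cite{Gross}. Lemma \ref{lem:grad} is an integrated analogue of Hamilton's gradient estimate \cite{Hamilton}. Its proof combines the adjoint method \cite{Evans} with a quantity modeled on the conserved energy of Schr\"odinger bridges \cite{CT}. Applying a Poincar\'e inequality to the logarithm of a solution goes back to Nash \cite{Nash}. The heat kernel estimate behind Theorem \ref{thm:curv} is due to Wang \cite{Wang}.

\section{Birth-death dynamics governed by relative entropy}

The following assumption is in force throughout.

\begin{assumption}
The set $\Omega$ is open in $\R^d$ or $\T^d$, and $\pi=e^{-V}$ is a positive continuous probability density on $\Omega$. The initial condition $\rho_0$ is any probability density on $\Omega$.
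\end{assumption}

When $\sigma=0$, the openness of $\Omega$ and the continuity of $\pi$ are not used, and all gradient terms below are absent.

Unless another measure is indicated, integrals over $\Omega$, variances and norms are taken with respect to $\pi$. We set $\|u\|_p=(\int u^p)^{1/p}$ also for $0<p<1$, and $\|u\|_0=\exp\int\log u$. Let $L=\Delta-\nabla V\cdot\nabla$ be the self-adjoint operator associated with the form $\int|\nabla w|^2$ on $H^1(\pi)$. Then $P_t=e^{t\sigma L}$ is a symmetric Markov semigroup with $P_t1=1$. The spectral gap is the largest $\lambda\ge0$ such that
\[
\lambda\Var(w)\le\int|\nabla w|^2\qquad\text{for all }w\in H^1(\pi).
\]
We will often use the convex function $\eta(z)=(1+z)\log(1+z)-z$. It satisfies $0\le\eta(z)\le z^2$ for $z\ge-1$, and $\KL(\rho|\pi)=\int\eta(\rho/\pi-1)$.

In terms of $f_t=\rho_t/\pi$, equation \eqref{eq:BDL} reads $\partial_tf=\sigma Lf-f\log f+f\int f\log f$. Dropping the nonlocal term gives
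\begin{equation}\label{eq:u}
\partial_tu=\sigma Lu-u\log u .
\end{equation}
A \emph{solution} of \eqref{eq:u} is a nonnegative curve $u\in C([0,\infty);L^1)$ with $u\log u\in L^1_{\rm loc}([0,\infty);L^1)$ that satisfies Duhamel's formula. Solutions of \eqref{eq:BDL} are defined in the same way, with the constraint $\int f_t=1$. We call a solution, or its initial datum, \emph{regular} if that datum lies between two positive constants.

\begin{lemma}\label{lem:wp}
For every nonnegative $u_0\in L^1$, equation \eqref{eq:u} has a unique solution. Any two solutions satisfy $\|u_t-v_t\|_1\le\|u_0-v_0\|_1^{e^{-t}}$, and
\begin{equation}\label{eq:sandwich}
P_t\big(u_0^{e^{-t}}\big)\le u_t\le(P_tu_0)^{e^{-t}} .
\end{equation}
If $u_0=f_0$ and $Z_t=\int u_t$, then $\int\min(f_0,1)\le Z_t\le1$, and $f_t=u_t/Z_t$ is the unique solution of \eqref{eq:BDL}.
\end{lemma}

\begin{proof}
Let $F(r)=-r\log r$.

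\step{1} Stability. This is the usual accretivity argument. Put $w=u-v$, $b=F(u)-F(v)$ and $y=\|w\|_1$. Since $F$ is concave with $F(0)=0$, it is subadditive, so $b\sgn w\le F(|w|)$. By Duhamel's formula, $y(t)-\int_0^t\|b\|_1$ is nonincreasing, and $w_{t+h}=P_h(w_t+hb_t)+o(h)$ in $L^1$ at Lebesgue points of $b$. As $b=0$ where $w=0$, Jensen's inequality gives, for almost every $t$,
\[
y'\le\int b\sgn w\le\int F(|w|)\le F(y).
\]
This can be integrated, because $y$ is the sum of a nonincreasing function and an absolutely continuous one. Compare $y$ with the positive solution $(y(0)+\varepsilon)^{e^{-t}}$ of $z'=F(z)$, and let $\varepsilon\to0$. This proves the stability estimate and uniqueness.

\step{2} Regular data. Suppose $C^{-1}\le u_0\le C$, and extend $F$ by constants outside $[C^{-1},C]$. The modified equation has a Lipschitz nonlinearity, hence a global solution in $L^2$. Testing with $(u-C)_+$ and $(C^{-1}-u)_+$ shows that $C^{-1}\le u\le C$, so $u$ solves \eqref{eq:u}. For $\sigma>0$, standard theory for self-adjoint generators \cite{Brezis} gives $u\in L^2_{\rm loc}([0,\infty);H^1)$ and
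\begin{equation}\label{eq:reg}
u\in H^1(I;L^2)\cap L^2(I;D(L))\cap C(I;H^1)\quad\text{for compact intervals }I\subset(0,\infty).
\end{equation}
This justifies the chain rules and integrations by parts used below.

Let $q=q(r)=q_0e^r$ with $q_0>0$, and let $\zeta\ge0$ be bounded. In $\partial_r(u_r^q)$, the reaction term cancels the derivative of the exponent. Hence, for $0<r<t$,
\begin{equation}\label{eq:gross}
\frac{\ud}{\ud r}\int u_r^{q}\,P_{t-r}\zeta=\sigma q(1-q)\int u_r^{q}\,|\nabla\log u_r|^2\,P_{t-r}\zeta .
\end{equation}
The choice $q=e^{r-t}\le1$ gives the lower bound in \eqref{eq:sandwich}, and $q=e^r\ge1$ gives the upper bound.

\step{3} General data. Let $u^n$ start from $\max(1/n,\min(u_0,n))$. By Step 1, $u^n$ converges to some $u$ in $C([0,T];L^1)$ for each $T$, and \eqref{eq:sandwich} passes to the limit. Since $\int(u_t^n)^{e^t}\le\int u_0^n$, the functions $F(u^n)$ are uniformly integrable on $[\tau,T]\times\Omega$ for $\tau>0$. So $u$ satisfies Duhamel's formula from any time $\tau>0$. Moreover $F\le1/e$ and $\frac{\ud}{\ud t}\int u^n=\int F(u^n)$, which gives $\int_0^T\|F(u^n_t)\|_1\ud t\le2T/e+\int u_0^n$. By Fatou's lemma $F(u)$ is integrable up to time $0$, and we may let $\tau\to0$.

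\step{4} Normalization. The bounds on $Z_t$ follow from \eqref{eq:sandwich} and Jensen's inequality. The function $Z$ is absolutely continuous and satisfies
\[
(\log Z_t)'=-\log Z_t-\int f_t\log f_t,\qquad Z_0=1,
\]
so $f=u/Z$ solves \eqref{eq:BDL}. Conversely, given a solution $f$ of \eqref{eq:BDL}, define $Z$ by this equation. Then $Zf$ solves \eqref{eq:u}, which proves uniqueness.
\end{proof}

From now on, $u$ denotes the solution of \eqref{eq:u} with $u_0=f_0$ unless stated otherwise. By uniqueness, all estimates can be restarted at any time.

We next introduce the Lyapunov functional. It measures a deficit of mass by the logarithm and an excess linearly. Let
\[
\phi(r)=\begin{cases}\log r,&0<r\le1,\\ r-1,&r\ge1.\end{cases}
\]
The function $\phi$ is concave and $C^1$, with $r\phi'(r)=\max(r,1)$. If $u>0$ and $u,\log u\in L^2$, there is a unique $c=c(u)>0$ with $\int\phi(cu)=0$, and we set
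\begin{equation}\label{eq:H}
\cH(u)=\int\phi\big(c(u)\,u\big)^2 .
\end{equation}
Otherwise we set $\cH(u)=\infty$. The value of $\cH$ does not change when $u$ is multiplied by a positive constant. We write $\cH(\rho|\pi)=\cH(\rho/\pi)$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] Both $\chi^2(\rho|\pi)$ and $\KL(\rho|\pi)+\KL(\pi|\rho)$ are at most $\cH(\rho|\pi)$.
\item[(b)] If $\int u\le1$ and $\|\phi(u)\|_2\le x$, then $\cH(u)\le x^2e^{2x}$.
\item[(c)] On probability densities, $\cH$ is lower semicontinuous in $L^1$. If $\cH(f)<\infty$, then $\cH(\max(1/n,\min(f,n)))\to\cH(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi(r)\le r-1$, we have $c(u)\ge1$ whenever $\int u\le1$.

(a) Let $f=\rho/\pi$ and $c=c(f)$. Both $|r-1|$ and $|\log r|$ are at most $|\phi(r)|$. Hence $\Var(f)\le\Var(cf)\le\cH(f)$ and $\Var(\log f)\le\cH(f)$. The two divergences equal $\Var(f)$ and $\Cov(f,\log f)$.

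(b) Let $c=c(u)$. From $\phi(cr)\ge\phi(r)+\log c$ we get $\log c\le-\int\phi(u)\le x$. Also $\max(cr,1)\le c\max(r,1)$, so $|\phi(cr)-\phi(cr')|\le c|\phi(r)-\phi(r')|$. Therefore
\[
\cH(u)=\Var(\phi(cu))\le c^2\Var(\phi(u))\le e^{2x}x^2 .
\]

(c) Suppose $f_n\to f$ in $L^1$ and $\cH(f_n)\le C$. Then $c_n=c(f_n)$ satisfies $1\le c_n\le1+\int\phi(c_nf_n)_+\le1+\sqrt C$. Along a subsequence, $c_n\to c$ and $f_n\to f$ almost everywhere. The functions $\phi(c_nf_n)$ are bounded in $L^2$, so they converge in $L^1$ to $\phi(cf)$. Hence $c=c(f)$, and Fatou's lemma gives $\cH(f)\le C$. For the truncations $f^n$, dominated convergence gives $\phi(cf^n)\to\phi(cf)$ in $L^2$, locally uniformly in $c>0$. Thus $c(f^n)\to c(f)$, and the claim follows.
\end{proof}

For comparison, here is the result that we improve.

\begin{theorem}[{\cite[Theorem 2.4]{LSW}}]\label{thm:old}
Let $\sigma=0$ and $\KL(\rho_0|\pi)<\infty$, assume \eqref{eq:lower}, and put $M_t=Me^{-t}$. Then $\KL(\rho_t|\pi)\le M_t+e^{-t+M_t}\KL(\rho_0|\pi)$, and
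\[
\KL(\rho_t|\pi)\le\exp\Big(-\int_0^t\frac{M_r^2\ud r}{9e^{M_r}(e^{M_r}-M_r-1)}\Big)\KL(\rho_0|\pi).
\]
\end{theorem}

These two bounds have asymptotic exponents $1$ and $2/9$. Our first main result has exponent $2\kappa\ge2$. It needs neither \eqref{eq:lower} nor finite initial entropy.

\begin{theorem}\label{thm:main}
Let $\sigma\ge0$ and $\kappa=1+\sigma\lambda$.
\begin{enumerate}
\item[(i)] For all $t\ge0$, we have $\cH(\rho_t|\pi)\le e^{-2\kappa t}\,\cH(\rho_0|\pi)$.
\item[(ii)] If $B=B(\rho_0)<\infty$, then \eqref{eq:main} holds with $t_*=1+\log(4+2B/\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1} Evolution of the normalization. By Lemmas \ref{lem:wp} and \ref{lem:H}(c), it suffices to prove (i) for regular solutions. Put
\[
c_t=c(u_t),\qquad v=c_tu_t,\qquad w=\phi(v).
\]
The map $(c,u)\mapsto\int\phi(cu)$ has $c$-derivative at least $1/c$, and it is Lipschitz in $u\in L^2$ on the range of values that occurs. So $c_t$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. With $\theta=\dot c/c+\log c$, we have
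\[
\partial_tv=\sigma Lv-v\log v+\theta v .
\]
Considering the cases $v\le1$ and $v\ge1$ separately, one checks that
\[
\phi'(v)\,v=1+w_+,\qquad\phi'(v)\,v\log v=w+\eta(w_+).
\]
Differentiating the identity $\int w=0$ gives
\[
0=-\sigma\int\phi''(v)|\nabla v|^2-\int\eta(w_+)+\theta\Big(1+\int w_+\Big).
\]
Since $\phi''\le0$, it follows that
\begin{equation}\label{eq:theta}
\theta\Big(1+\int w_+\Big)\le\int\eta(w_+).
\end{equation}

\step{2} Proof of (i). We have $\phi\phi''\ge0$ and $\int w(1+w_+)=\int w_+^2$. Therefore
\begin{align}
\frac12\frac{\ud}{\ud t}\int w^2&=-\sigma\int(\phi'^2+\phi\phi'')(v)\,|\nabla v|^2-\int w^2-\int w_+\eta(w_+)+\theta\int w_+^2\notag\\
&\le-\sigma\int|\nabla w|^2-\int w^2-\int w_+\eta(w_+)+\theta\int w_+^2 .\label{eq:dH}
\end{align}
The function $\eta(z)/z$ is increasing on $(0,\infty)$, so $(z-z')(z'\eta(z)-z\eta(z'))\ge0$ for $z,z'\ge0$. Take $z=w_+(x)$ and $z'=w_+(y)$, and integrate in both variables. This yields
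\[
\int\eta(w_+)\int w_+^2\le\int w_+\int w_+\eta(w_+).
\]
Together with \eqref{eq:theta}, it shows that $\theta\int w_+^2\le\int w_+\eta(w_+)$. Finally, $w$ has mean zero, so $\int|\nabla w|^2\ge\lambda\int w^2$. Thus \eqref{eq:dH} gives $\frac{\ud}{\ud t}\cH\le-2\kappa\cH$.

\step{3} Proof of (ii). Let $s=e^{-t}\le1/2$. By \eqref{eq:sandwich} and Jensen's inequality, $\log u_t\ge-sP_t\big((\log f_0)_-\big)$. Hence $\|(\log u_t)_-\|_2\le sB$. By convexity in $s$,
\begin{equation}\label{eq:convex}
r^s-1\le2s(\sqrt r-1)\qquad\text{for }r\ge0 .
\end{equation}
So \eqref{eq:sandwich} also gives $(u_t-1)_+\le2s\sqrt{P_tf_0}$, and $\|(u_t-1)_+\|_2\le2s$. Consequently $\|\phi(u_t)\|_2\le s(B+2)$. At time $t_1=\log(4+2B/\kappa)$ this is at most $\kappa/2$. Since $x^2e^{2x}\le e^{4x}$, Lemma \ref{lem:H}(b) gives $\cH(\rho_{t_1}|\pi)\le e^{2\kappa}$. Now apply (i) from time $t_1$, together with Lemma \ref{lem:H}(a).
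\end{proof}

\begin{remark}\label{rem:renyi}
Let $\cR_q(\rho|\pi)=\frac1{q-1}\log\int f^q$ be the R\'enyi divergence, and let $s=e^{-t}$ with $t>0$. By \eqref{eq:sandwich}, $\int u_t^{1/s}\le1$ and $Z_t\ge\int f_0^s$. Hence
\[
\cR_{e^t}(\rho_t|\pi)\le\cR_{e^{-t}}(\rho_0|\pi).
\]
Since $\cR_q$ increases with $q$, restarting gives $\cR_q(\rho_{t+\log q}|\pi)\le\KL(\rho_t|\pi)$ for $q>1$. So our bounds hold for every R\'enyi order after an additional time $\log q$. Jensen's inequality also gives $\KL(\rho_t|\pi)\le\KL(\pi|\rho_0)/(e^t-1)$, which is useful before the burn-in time.
\end{remark}

The second bound in Theorem \ref{thm:old} is relative to $\KL(\rho_0|\pi)$, and its instantaneous rate is at most $\frac29e^{-M_t}$. It can be improved in that form as well. Let $\alpha\ge0$ be the largest constant such that $2\alpha\KL(\rho|\pi)\le\int f|\nabla\log f|^2$ for all $\rho=f\pi$. Recall that $\alpha\le\lambda$ \cite{BGL}.

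\begin{proposition}\label{prop:rel}
Under \eqref{eq:lower}, for all $\sigma\ge0$ and $t\ge0$,
\[
\KL(\rho_t|\pi)\le\exp\Big(-2\sigma\alpha t-2\int_0^te^{-M_r}\ud r\Big)\KL(\rho_0|\pi)\le(1+eM)^2e^{-2(1+\sigma\alpha)t}\KL(\rho_0|\pi).
\]
\end{proposition}

\begin{proof}
Replacing $f_0$ by $\min(f_0,n)/\int\min(f_0,n)$ preserves \eqref{eq:lower}. By lower semicontinuity of $\KL$, we may therefore assume that $f_0$ is regular. Lemma \ref{lem:wp} gives $f_t\ge e^{-M_t}$. Hence, for $q\in[0,1]$, the probability density $f_t^q/\int f_t^q$ is at most $e^{M_t}f_t$. The variance of $\log f_t$ under this density is $\Lambda''(q)$, where $\Lambda(q)=\log\int f_t^q$. So $\Lambda''(q)\le e^{M_t}\Var_{\rho_t}(\log f_t)$. As $\Lambda(0)=\Lambda(1)=0$,
\[
\KL(\rho_t|\pi)=\Lambda'(1)=\int_0^1q\Lambda''(q)\ud q\le\tfrac12e^{M_t}\Var_{\rho_t}(\log f_t).
\]
Inserting this in
\[
\frac{\ud}{\ud t}\KL(\rho_t|\pi)=-\sigma\int f_t|\nabla\log f_t|^2-\Var_{\rho_t}(\log f_t)
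\]
proves the first inequality. The second follows from $\int_0^\infty(1-e^{-M_r})\ud r\le\int_0^M\min(1,1/z)\ud z\le\log(1+eM)$.
\end{proof}

\section{Convergence from arbitrary initial densities}

The pure dynamics cannot create mass where $\rho_0$ vanishes, so it needs some condition on $\rho_0$. In this section $\sigma>0$, and we show that the diffusion produces \eqref{eq:B} by itself.

\subsection{Targets with a spectral gap}

The key step is the following gradient estimate. It requires no assumption on the curvature of $V$.

\begin{lemma}\label{lem:grad}
Let $u$ be a regular solution of \eqref{eq:u} with $\int u_0=1$. For all $t>0$ and $p\in[0,1]$,
\begin{equation}\label{eq:grad}
(1-p)\,\sigma\,\frac{\int u_t^p\,|\nabla\log u_t|^2}{\int u_t^p}\le\frac{-\log\|u_t\|_p}{\cosh t-1}.
\end{equation}
\end{lemma}

\begin{proof}
\step{1} The adjoint equation. For $\tau\in[0,t]$ put $U_\tau=u_{t-\tau}$, so that $\partial_\tau U=-\sigma LU+U\log U$. Let $W$ solve the linear equation
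\[
\partial_\tau W=\sigma LW-W\log U,\qquad W_0=\frac{u_t^{p-1}}{\int u_t^p}.
\]
The potential $\log U$ is bounded, and $W_0\in H^1$ lies between two positive constants. So $W$ also lies between two positive constants, and it has the regularity \eqref{eq:reg} on $[0,t]$.

Put $n=UW$, $a=\nabla\log U$ and $b=\nabla\log W$. Then $\partial_\tau n=\sigma(ULW-WLU)$, and for bounded $\zeta\in H^1$,
\begin{equation}\label{eq:cont}
\int\zeta\,\partial_\tau n=\sigma\int n\,\nabla\zeta\cdot(a-b).
\end{equation}
In particular $\int n=1$ for all $\tau$. Define
\begin{gather*}
A=\sigma\int n|a|^2,\qquad\hat A=\sigma\int n|b|^2,\qquad E=-\sigma\int n\,a\cdot b=\sigma\int WLU,\\
G=\int n\log U,\qquad\cK=\int n\log n .
\end{gather*}
The functions $E$, $G$ and $\cK$ are locally absolutely continuous on $[0,t)$. In addition, $G$ and $\cK$ are continuous on $[0,t]$, and $A$ is integrable there. At $\tau=0$ we have $b=(p-1)a$, so $E(0)$ is the left side of \eqref{eq:grad}.

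By \eqref{eq:cont}, $\int\log U\,\partial_\tau n=A+E$. Therefore
\begin{align*}
E'&=\sigma\int(\partial_\tau W\,LU+LW\,\partial_\tau U)=\sigma\int\log U\,(ULW-WLU)=E+A,\\
G'&=\int\log U\,\partial_\tau n+\int W\partial_\tau U=(A+E)+(G-E)=G+A,\\
\cK'&=\sigma\int n\,(a+b)\cdot(a-b)=A-\hat A .
\end{align*}
Since $2E\le A+\hat A$, we have $\cK'\le2A-2E$, and so
\begin{equation}\label{eq:Eprime}
E'\ge2E+\tfrac12\cK' .
\end{equation}

\step{2} Proof that $\cK(\tau)\ge\cK(0)$. For $p=0$ this is clear, because $\cK(0)=0$. Let $p>0$. We use the Gibbs inequality $\int n\psi\le\cK+\log\int e^\psi$. By \eqref{eq:sandwich} and Jensen's inequality, $\int u_t^p\ge\int U_\tau^{pe^{-\tau}}$. Hence
\[
pG(0)-\cK(0)=\log\int u_t^p\ge pe^{-\tau}G(\tau)-\cK(\tau)\ge pG(0)-\cK(\tau),
\]
where the last step uses $(e^{-\tau}G)'=e^{-\tau}A\ge0$.

\step{3} Growth of $E$. By \eqref{eq:Eprime}, an integration by parts and Step 2,
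\[
e^{-2\tau}E(\tau)-E(0)\ge\tfrac12e^{-2\tau}\big(\cK(\tau)-\cK(0)\big)+\int_0^\tau e^{-2r}\big(\cK(r)-\cK(0)\big)\ud r\ge0 .
\]
Since $E'=E+A$, it follows that
\begin{equation}\label{eq:cost}
C(\tau):=\int_0^\tau e^{-r}A(r)\ud r=e^{-\tau}E(\tau)-E(0)\ge(e^\tau-1)E(0).
\end{equation}

\step{4} Conclusion. We have $\log\|u_t\|_p=G(0)-\cK(0)/p$, where the last term is read as $0$ if $p=0$. Also $G(0)=e^{-t}G(t)-C(t)$. By the Gibbs inequality, $\int u_0=1$ and $\cK'\le A$,
\[
G(t)\le\cK(t)\le\cK(0)+\int_0^tA(\tau)\ud\tau .
\]
Combining these facts with $\cK(0)/p\ge e^{-t}\cK(0)$, and then using \eqref{eq:cost}, we find
\begin{align*}
-\log\|u_t\|_p&\ge\int_0^t(e^{-\tau}-e^{-t})A(\tau)\ud\tau=\int_0^te^{\tau-t}C(\tau)\ud\tau\\
&\ge E(0)\int_0^te^{\tau-t}(e^\tau-1)\ud\tau=E(0)(\cosh t-1).\qedhere
\end{align*}
\end{proof}

We measure the initial overlap with the target by
\begin{equation}\label{eq:m}
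m=-\log\int\min(f_0,1).
\end{equation}
This number is finite for every density $\rho_0$. By the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsybakov}, $m\le\KL(\rho_0|\pi)+\log2$.

\begin{theorem}\label{thm:all}
Suppose $\sigma\lambda>0$. Then for every probability density $\rho_0$, the bound \eqref{eq:main} holds with
\[
t_*=5+\log\Big(1+\frac{2m+4}{\sigma\lambda}\Big).
\]
\end{theorem}

\begin{proof}
Assume first that $f_0$ is regular. Put $\mu=\sigma\lambda$ and $N=(2m+4)/\mu$, and define $T>0$ by $\cosh T-1=N$. By \eqref{eq:sandwich}, $u_t\ge P_t\min(f_0,1)$. The right side is at most $1$, so
\begin{equation}\label{eq:mass}
\int u_t^p\ge e^{-m}\qquad\text{for all }t\ge0\text{ and }p\in(0,1].
\end{equation}
Let $g=\log u_T$ and $\ell=\log\|u_T\|_{1/2}$, so that $\ell\ge-2m$. We will use twice that a median differs from the mean by at most one standard deviation.

\step{1} The median of $g$. Let $v=u_T^{1/4}$. By Lemma \ref{lem:grad} with $p=1/2$,
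\[
\Var(v)\le\frac{\sigma}{16\mu}\int u_T^{1/2}|\nabla g|^2\le\frac{m}{4\mu N}\|v\|_2^2\le\frac18\|v\|_2^2 .
\]
So a median of $v$ is at least $(\sqrt{7/8}-\sqrt{1/8})\|v\|_2\ge\frac12\|v\|_2$. Since $4\log\|v\|_2=\ell$, a median of $g$ is at least $\ell-4\log2\ge\ell-3$.

\step{2} The lower tail of $g$. Let $S=\sqrt{\Var(g)}$. By Step 1, $\int g\ge\ell-3-S$. Lemma \ref{lem:grad} with $p=0$ gives
\[
S^2\le\frac{-\int g}{\mu N}\le\frac{2m+3+S}{2m+4},
\]
which forces $S\le1$. Thus $\int g\ge\ell-4$ and $\|(g-\ell)_-\|_2\le5$. Let $T'=T+\log2$. By \eqref{eq:sandwich} and Jensen's inequality, $\log u_{T'}\ge\frac12P_{\log2}\,g$. Therefore
\begin{equation}\label{eq:tail}
\|(\log u_{T'}-\ell/2)_-\|_2\le5/2 .
\end{equation}

\step{3} The mass at time $T'$. For $0\le r\le\log2$, put $\Lambda(r)=\log\int u_{T+r}^{e^r/2}$. Then $\Lambda(0)=\ell/2$ and $\Lambda(\log2)=\log Z_{T'}$. By \eqref{eq:gross} with $\zeta=1$, Lemma \ref{lem:grad} and \eqref{eq:mass},
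\[
\Lambda'(r)\le\frac{-\Lambda(r)}{N}\le\frac mN\le\frac\mu2 .
\]
Hence $\log Z_{T'}\le\ell/2+\mu/2$. Together with \eqref{eq:tail}, this gives
\[
B(\rho_{T'})\le\frac{5+\mu}2\le\frac52\kappa .
\]

\step{4} Conclusion. Apply Theorem \ref{thm:main}(ii) from time $T'$. Since $e^T\le2(1+N)$, the total burn-in time is at most
\[
T'+1+\log9\le1+\log36+\log(1+N),
\]
and $1+\log36<5$. For general $f_0$, take regular probability densities converging to $f_0$ in $L^1$. Their overlaps \eqref{eq:m} converge to $m$, so their burn-in times are eventually below $t_*$. Lemmas \ref{lem:wp} and \ref{lem:H}(c) finish the proof.
\end{proof}

\subsection{A burn-in time independent of the spectral gap}

For a multimodal target, $\log(1/\lambda)$ is typically comparable to the height of the barriers. A lower bound on the Hessian gives a burn-in time that can be much shorter.

\begin{theorem}\label{thm:curv}
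Let $\Omega=\R^d$ or $\T^d$ and $\sigma>0$. Suppose $V\in C^3$ and $\nabla^2V\ge-K\,\mathrm{Id}$ with $K>0$. Assume that $\KL(\rho_0|\pi)$ and $R^4=\iint|x-y|^4\ud\rho_0(y)\ud\pi(x)$ are finite. Then, for any value of $\lambda\ge0$, the bound \eqref{eq:main} holds with
\[
t_*=2+\log\big(4+2\KL(\rho_0|\pi)+(K+\sigma^{-1})R^2\big).
\]
\end{theorem}

\begin{proof}
Let $k_\tau$ be the symmetric kernel of $e^{\tau L}$ with respect to $\pi$. By \cite[Theorem 1.1]{Wang}, the Hessian bound implies
\[
\int k_\tau(x,z)\log\frac{k_\tau(x,z)}{k_\tau(y,z)}\ud\pi(z)\le\frac{K|x-y|^2}{2(1-e^{-2K\tau})}.
\]
By Jensen's inequality, $\log k_{2\tau}(x,y)\ge\int k_\tau(x,\cdot)\log k_\tau(y,\cdot)$ and $\int k_\tau(x,\cdot)\log k_\tau(x,\cdot)\ge0$. Taking $\tau=\sigma/2$ and using $z/(1-e^{-z})\le1+z$, we obtain
\[
k_\sigma(x,y)\ge e^{-c|x-y|^2},\qquad c=\tfrac12(K+\sigma^{-1}).
\]
Now $f_1\ge u_1\ge P_1(f_0^{1/e})$. Jensen's inequality with respect to $\rho_0$ gives
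\[
\log f_1(x)\ge\log\int e^{-c|x-y|^2}f_0(y)^{1/e-1}\ud\rho_0(y)\ge-c\int|x-y|^2\ud\rho_0(y)-\KL(\rho_0|\pi).
\]
Hence $B(\rho_1)\le cR^2+\KL(\rho_0|\pi)$. Apply Theorem \ref{thm:main}(ii) from time $1$.
\end{proof}

\begin{example}
Consider the double well $\pi\propto\exp(-(1-|x|^2)^2/\varepsilon)$ with $\varepsilon\le1$. In \cite{LSW} it is started from a Gaussian chosen to satisfy \eqref{eq:lower}. Instead, fix any bounded, compactly supported $\rho_0$. Then $K=4/\varepsilon$, $\KL(\rho_0|\pi)=O(1/\varepsilon)$ and $R=O(1)$. So $\KL(\rho_t|\pi)\le e^{-2(t-t_*)}$ for $t\ge t_*=\log(1/\varepsilon)+O(1)$, where the constant depends on $d$, $\sigma$ and $\rho_0$. For $d=1$, this allows all of the initial mass to lie in one well.
\end{example}

\section{Optimality of the rates and of the burn-in times}

\subsection{The pure birth-death dynamics}

For $\sigma=0$, Lemma \ref{lem:wp} gives the familiar formula $f_t=f_0^s/Z_t$ with $s=e^{-t}$. If $\rho_0$ vanishes on a set of positive measure, then so does $\rho_t$, and there is no convergence. In all other cases the rate is governed by the lower tail of $\log f_0$.

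\begin{theorem}\label{thm:pure}
Let $\sigma=0$ and $\rho_0>0$ almost everywhere, and put $g=\log f_0$.
\begin{enumerate}
\item[(i)] We have $\lim_{t\to\infty}e^{2t}\KL(\rho_t|\pi)=\frac12\Var(g)$, where $\Var(g)=\infty$ if $g\notin L^2$. In particular, $\KL(\rho_t|\pi)=O(e^{-2t})$ if and only if \eqref{eq:B} holds.
\item[(ii)] For $0<\gamma<2$, we have $\KL(\rho_t|\pi)=O(e^{-\gamma t})$ as $t\to\infty$ if and only if $\pi(g<-r)=O(r^{-\gamma})$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By dominated convergence, $Z_t\to1$. Since $g_+\le2\sqrt{f_0}$, condition \eqref{eq:B} is equivalent to $g\in L^2$.

(i) Suppose $g\in L^2$. By \eqref{eq:convex}, $|f_0^s-1|/s\le g_-+2\sqrt{f_0}$ for $s\le1/2$. Hence $(f_t-1)/s\to g-\int g$ in $L^2$. The ratio $\eta(z)/z^2$ is bounded and tends to $1/2$ as $z\to0$, so the stated limit follows. If $g\notin L^2$, we use
\[
\KL(\rho_t|\pi)\ge\int(\sqrt{f_t}-1)^2\ge\Var(\sqrt{f_t})\ge\Var(f_0^{s/2}).
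\]
By Fatou's lemma,
\[
\liminf_{t\to\infty}e^{2t}\KL(\rho_t|\pi)\ge\frac18\iint(g(x)-g(y))^2\ud\pi(x)\ud\pi(y)=\infty .
\]

(ii) For $s\le1/2$, inequality \eqref{eq:convex} gives
\[
Z_t^2\KL(\rho_t|\pi)\le Z_t^2\Var(f_t)\le\int(f_0^s-1)^2\le4s^2+\int_0^12r\,\pi(g<-r/s)\ud r .
\]
Under the tail condition, the right side is $O(s^\gamma)$. Conversely, for large $t$ we have $f_t\le1/2$ on $\{g<-1/s\}$. Hence $\KL(\rho_t|\pi)\ge\eta(-\frac12)\,\pi(g<-1/s)$.
\end{proof}

\begin{example}
Let $\sigma=0$ and $M\ge1$. Let $f_0=e^{-M}$ on a set $A$ with $\pi(A)=1/2$, and $f_0=2-e^{-M}$ elsewhere. Then $B=M/\sqrt2$ and $\KL(\rho_0|\pi)\le\log2$. For $t\le\log M$ we have $\rho_t(A)\le1/(1+e)$, so $\KL(\rho_t|\pi)\ge1/10$ by Pinsker's inequality. Thus for $\sigma=0$ the burn-in time of Theorem \ref{thm:main}(ii) is optimal up to an additive constant, and the prefactor in Proposition \ref{prop:rel} has the correct order $M^2$.
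\end{example}

\subsection{The dynamics with diffusion}

\begin{theorem}\label{thm:sharp}
Let $\sigma>0$. For every target $\pi$ and every $\varepsilon\in(0,1)$, there are a regular initial density and a constant $c>0$ such that
\[
\KL(\rho_t|\pi)\ge c\,e^{-2(\kappa+\varepsilon)t}\qquad\text{for all }t\ge0 .
\]
If $\lambda$ is an eigenvalue of $-L$ on functions of mean zero, one may take $\varepsilon=0$.
\end{theorem}

\begin{proof}
On mean-zero functions, the bottom of the spectrum of $-\sigma L$ is $\sigma\lambda$. Choose a unit vector $\psi$ in the spectral subspace for $[\sigma\lambda,\sigma\lambda+\varepsilon]$. Then $\psi_t=e^{-t\sigma L}\psi$ is well defined, and $\|\psi_t\|_2\le e^{(\kappa-1+\varepsilon)t}$. Choose a mean-zero $w$ with $|w|\le1$ and $\beta=\int w\psi>0$. Let $f_0=1+\delta w$ with $\delta>0$ small, and put $z_t=f_t-1$.

By \eqref{eq:sandwich}, Lemma \ref{lem:H} and Theorem \ref{thm:main}(i),
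\[
\|z_t\|_\infty\le C\delta e^{-t},\qquad\|z_t\|_2\le C\delta e^{-\kappa t},
\]
where $C$ denotes an absolute constant. The equation for $z$ is
\[
\partial_tz=\sigma Lz-z+Q,\qquad Q=-\eta(z)+f\int\eta(z).
\]
Here $\|Q_t\|_2\le C\|z_t\|_\infty\|z_t\|_2\le C\delta^2e^{-(1+\kappa)t}$. Therefore, if $\delta$ is small enough,
\[
e^t\int z_t\psi_t=\delta\beta+\int_0^te^r\Big(\int Q_r\psi_r\Big)\ud r\ge\delta\beta-\frac{C\delta^2}{1-\varepsilon}\ge\frac{\delta\beta}2 .
\]
Hence $\|z_t\|_2\ge\frac12\delta\beta e^{-(\kappa+\varepsilon)t}$. Finally, $\eta(z)\ge z^2/4$ for $|z|\le1$.
\end{proof}

The last two examples use a bound on how fast mass can spread.

\begin{lemma}\label{lem:front}
Let $\Omega=\R$ and $\sigma=1$, and let $V$ be Lipschitz with constant $a$. Let $\rho_0$ be $\pi$ conditioned on $[x_0,\infty)$, so that $f_0=e^m\mathbf 1_{[x_0,\infty)}$ with $m$ as in \eqref{eq:m}. Then
\[
\log f_t(x)\le2m-\tfrac14e^{-t}(x_0-x-at)_+^2 .
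\]
\end{lemma}

\begin{proof}
The Langevin diffusion has drift at most $a$, so $P_\tau e^{\theta x}\le e^{(\theta^2+a\theta)\tau}e^{\theta x}$ for $\theta\ge0$. Fix $\theta\ge0$ and put $\tau=t/n$. Starting from $u_0\le e^{m+\theta(x-x_0)}$, repeated use of the upper bound in \eqref{eq:sandwich} gives
\[
e^{k\tau}\log u_{k\tau}(x)\le\beta_k+\theta(x-x_0),\qquad\beta_0=m,\quad\beta_{k+1}=\beta_k+\tau(e^{-k\tau}\theta^2+a\theta).
\]
Letting $n\to\infty$, we get $e^t\log u_t(x)\le m+\theta^2-\theta(x_0-x-at)$. Optimize in $\theta$ and use $Z_t\ge e^{-m}$.
\end{proof}

\begin{example}[The burn-in time of Theorem \ref{thm:all} is optimal]
Let $\sigma=1$; other values follow by rescaling space. The density $\pi=\frac a2e^{-a|x|}$ has spectral gap $\lambda=a^2/4$ \cite{BL}. Given $m\ge2$, take $x_0=(m-\log2)/a\ge m/(2a)$ in Lemma \ref{lem:front}. Suppose $1\le e^t\le m/(768\lambda)$. Then $at\le x_0/2$, and for $x\le0$,
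\[
\log f_t(x)\le2m-\frac{e^{-t}x_0^2}{16}\le2m-\frac{e^{-t}m^2}{256\lambda}\le-2 .
\]
Since $\pi(x\le0)=1/2$, Pinsker's inequality gives $\KL(\rho_t|\pi)\ge1/3$. So for every $\lambda>0$ and $m\ge2$, a burn-in time $t_*\ge0$ in \eqref{eq:main} must be at least $\log(1+m/\lambda)-C$, with $C$ absolute. This matches Theorem \ref{thm:all} up to an additive constant.
\end{example}

\begin{example}[Heavy tails]
Let $\sigma=1$ and $\pi\propto(1+x^2)^{-(1+\gamma)/2}$ with $\gamma>0$. Take $x_0=0$ in Lemma \ref{lem:front}, so that $m=\log2$. Then $f_t(x)\le4e^{-9/4}<1/2$ for $x\le-at-3e^{t/2}$. Hence
\[
\KL(\rho_t|\pi)\ge\eta(-\tfrac12)\,\pi\big(x\le-at-3e^{t/2}\big)\ge c\,e^{-\gamma t/2}.
\]
For $\gamma<4$ the rate $e^{-2t}$ therefore fails, although $f_0$ and $V''$ are bounded. For $\gamma>4$ it holds, by Theorem \ref{thm:curv}. So the spectral gap cannot be dropped from Theorem \ref{thm:all}, and the fourth moment in Theorem \ref{thm:curv} cannot be replaced by a lower one.
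\end{example}

\begin{thebibliography}{99}
\small
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{BL} S.~Bobkov and M.~Ledoux, \emph{Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution}, Probab. Theory Related Fields \textbf{107} (1997).
\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CCHHW} J.~A.~Carrillo, Y.~Chen, D.~Z.~Huang, J.~Huang and D.~Wei, \emph{Fisher-Rao gradient flow: geodesic convexity and functional inequalities}, arXiv:2407.15693.
\bibitem{CHHRS} Y.~Chen, D.~Z.~Huang, J.~Huang, S.~Reich and A.~M.~Stuart, \emph{Gradient flows for sampling: mean-field models, Gaussian approximations and affine invariance}, arXiv:2302.11024.
\bibitem{CT} G.~Conforti and L.~Tamanini, \emph{A formula for the time derivative of the entropic cost and applications}, J. Funct. Anal. \textbf{280} (2021); arXiv:1912.10555.
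\bibitem{CP25} F.~R.~Crucinio and S.~Pathiraja, \emph{An operator splitting analysis of Wasserstein--Fisher--Rao gradient flows}, arXiv:2511.18060.
\bibitem{CP26} F.~R.~Crucinio and S.~Pathiraja, \emph{Preservation of log-concavity and convergence of Wasserstein--Fisher--Rao gradient flows}, arXiv:2609.18118.
\bibitem{DEP} C.~Domingo-Enrich and A.-A.~Pooladian, \emph{An explicit expansion of the Kullback-Leibler divergence along its Fisher-Rao gradient flow}, arXiv:2302.12229.
\bibitem{DHS} C.~Duan, J.~Hertrich and G.~Steidl, \emph{Neural sampling with reweighted normalizing flows via the Wasserstein--Fisher--Rao JKO scheme}, arXiv:2610.10278.
\bibitem{Evans} L.~C.~Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. \textbf{197} (2010).
\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975).
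\bibitem{Hamilton} R.~S.~Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993).
\bibitem{JKO} R.~Jordan, D.~Kinderlehrer and F.~Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. \textbf{29} (1998).
\bibitem{KV} S.~Kondratyev and D.~Vorotnikov, \emph{Spherical Hellinger--Kantorovich gradient flows}, SIAM J. Math. Anal. \textbf{51} (2019); arXiv:1809.03430.
\bibitem{LMS} L.~Liu, M.~B.~Majka and \L.~Szpruch, \emph{Polyak--\L{}ojasiewicz inequality on the space of measures and convergence of mean-field birth-death processes}, Appl. Math. Optim. \textbf{87} (2023).
\bibitem{LLN} Y.~Lu, J.~Lu and J.~Nolen, \emph{Accelerating Langevin sampling with birth-death}, arXiv:1905.09863.
\bibitem{LSW} Y.~Lu, D.~Slep\v{c}ev and L.~Wang, \emph{Birth-death dynamics for sampling: global convergence, approximations and their asymptotics}, Nonlinearity \textbf{36} (2023); arXiv:2211.00450.
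\bibitem{MZ} A.~Mielke and J.-J.~Zhu, \emph{Hellinger-Kantorovich gradient flows: global exponential decay of entropy functionals}, arXiv:2501.17049.
\bibitem{MM} A.~Mustafi and S.~Mukherjee, \emph{On the stability of spherical Hellinger-Kantorovich flows and their implications for differential privacy}, arXiv:2605.23879.
\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).
\bibitem{Tsybakov} A.~B.~Tsybakov, \emph{Introduction to nonparametric estimation}, Springer, 2009.
\bibitem{Wang} F.-Y.~Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. \textbf{94} (2010); arXiv:0908.2888.
\end{thebibliography}

\end{document}
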